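\documentclass[aps,preprint,groupedaddress,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\boldmath $X(3872)$: a sharp lower limit on its $\chi_{c1}(2P)$
content and its two-gluon decays from the mass shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Achasov and Rogozina proposed that $X(3872)$ is the $\chi_{c1}(2P)$
charmonium, lowered by $\Delta\approx50$ MeV through $D^*\bar D$
loops, and inferred sizable two-gluon decays. Their estimate, like
later ones, depends on a chosen cutoff or form factor. We replace it
by an inequality that contains neither.

If $D^*$ and $\bar D$ do not attract each other directly, the
charmonium probability obeys
$Z\ge\frac12[1-X_W\exp(-\pi\sqrt{B/\Delta})]$, where $B$ is the
binding energy and $X_W$ is Weinberg's compositeness, read off the
pole residues. Only a condition on the wave function beyond about
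1 fm is needed. We prove the general form of this bound, which allows
for direct forces, coupled channels and finite widths, and show that
it is optimal.

For the central values of the most precise pole determination it
gives $Z\ge0.09$, although $X_W\approx1$. This corresponds to a
two-gluon width of at least 50 keV, a fifth of the pole width.
Conversely, an upper limit on these decays becomes a lower limit on
the molecular force.

\end{abstract}
\maketitle

The $X(3872)$ resonance is the best studied of the $XYZ$ states, yet
the probability $Z$ of finding the $\chi_{c1}(2P)$ charmonium in it
is still unknown. This probability governs the annihilation of the
resonance into light hadrons, which has been searched for
\cite{BESlight} but not observed.

Achasov and Rogozina \cite{AR} connected these decays with the mass
shift
\begin{equation}
\Delta=m_{\chi_{c1}(2P)}-m_X\approx50\ \mbox{MeV},
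\end{equation}
where $m_{\chi_{c1}(2P)}$ is the potential-model mass. They ascribed
$\Delta$ to $D^*\bar D$ loops with a pointlike vertex and a 10 GeV
cutoff. They found $g_A^2/8\pi\approx0.2$ GeV$^2$ and
$BR(X\to D^{*0}\bar D^0+c.c.)\approx0.3$, and expected considerable
two-gluon decays among the rest.

The line shape has since been measured \cite{LHCb,BES}. The most
precise analysis \cite{Ji} puts the pole $E_X=m_X-i\Gamma_X/2$ on the
physical sheet, with
\begin{equation}
\label{pole}
B=m_{D^{*0}}+m_{D^0}-m_X=160^{+74}_{-57}\ \mbox{keV},\qquad
\Gamma_X/2=125^{+38}_{-23}\ \mbox{keV},
\end{equation}
and quotes the compositeness $0.97(2)$.

There are two established ways to pass from such data to $Z$. The
first is Weinberg's relation $Z\approx1-X_W$ \cite{W65}, with $X_W$
given by the pole residues. Its range correction,
$\sim\sqrt{2\mu B}\cdot1\,\mbox{fm}\approx0.1$ for the reduced mass
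$\mu=967$ MeV, exceeds the quoted $0.03$. The range-corrected formula
of Ref.~\cite{LGPW}, used in Ref.~\cite{Ji}, assumes a separable
amplitude. With the phase known in a finite energy interval, it
bounds $Z$ only from above. The criterion based on the sign of the
effective range \cite{EMPPR} detects a compact component only if
$X_W<1$.

The second way is to solve a model with a given vertex or mixing
potential \cite{TT,models}. The answer then depends on that choice.
Indeed, at fixed $B$ any $Z$ can be obtained by tuning the vertex and
the bare mass \cite{Hyodo}.

Below we find the least value of $Z$ compatible with given $\Delta$,
$B$ and $X_W$. It stays positive at $X_W=1$. To our knowledge this
bound has not been obtained before.

Let $c$ be the amplitude of the charmonium and $u$ the rest of the
wave function. The vector $u$ consists of the radial functions
$u_n(r)$ and $u_c(r)$ of the neutral and charged $S$-wave
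$D^*\bar D+c.c.$ pairs, with $u_\alpha(0)=0$, and of any number of
heavy channels. The latter ($D^*\bar D^*$, $D_s^*\bar D_s$, higher
charmonia) lie at least 140 MeV above $m_X$. The $\chi_{c1}(1P)$
state can also be included \cite{note1P}. The Schr\"odinger equation
is
\begin{eqnarray}
\label{S1}
&&\left(m_{\chi_{c1}(2P)}-i\Gamma_\chi/2-E_X\right)c
+\langle v|u\rangle=0\,,\\
\label{S2}
&&\left(H_0+V-i\hat\Gamma/2-E_X\right)u+v\,c=0\,.
\end{eqnarray}
Here $H_0$ contains the thresholds and the nonrelativistic kinetic
energies. We neglect the 0.2\% difference between the neutral and
charged reduced masses. The vertex $v$ is arbitrary and may have
nodes. The direct force $V$ may be nonlocal and may mix channels.

The bare charmonium has the width $\Gamma_\chi$. The operator
$\hat\Gamma\ge0$ contains the $D^*$ widths $\Gamma^*_\alpha$, taken
as constants, and short-range transitions into $\rho J/\psi$,
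$\omega J/\psi$, etc. \cite{notecommon}. By time reversal invariance
$v$ is real, and $V$ and $\hat\Gamma$ are real and symmetric. The
scenario of Ref.~\cite{AR} has $V=\hat\Gamma=0$.

The wave function at a physical-sheet pole is square integrable. We
set $|c|^2+\langle u|u\rangle=1$, so that $Z=|c|^2$ is a true
probability even at nonzero width. We take $B>0$, so that
$H_0-m_X>0$. The strength of the direct attraction is measured by
the least $\eta\ge0$ for which
\begin{equation}
\label{eta}
V\ge-\eta\,(H_0-m_X)\,.
\end{equation}
This is the largest Weinberg eigenvalue \cite{W63} of $V$ at the
energy $m_X$. An absent or repulsive force has $\eta=0$. We assume
$\eta<1$, which means that the direct force alone cannot bind the
mesons at or below $m_X$.

Multiply Eq.~(\ref{S1}) by $c^*$ and Eq.~(\ref{S2}) by $\langle u|$.
The two terms containing $v$ are complex conjugates. Subtracting the
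real parts and adding the imaginary parts, we obtain
\begin{equation}
\label{sumrule}
Z\Delta=\langle u|H_0+V-m_X|u\rangle\,,\qquad
\Gamma_X=Z\Gamma_\chi+\langle u|\hat\Gamma|u\rangle\,.
\end{equation}
The vertex has dropped out. By Eq.~(\ref{eta}),
\begin{equation}
\label{K}
Z\Delta\ge(1-\eta)K\,,\qquad K\equiv\langle u|H_0-m_X|u\rangle\,.
\end{equation}

To bound $K$ we compare with a square well whose ground state has the
binding energy $B$. For $0<\beta<\pi/2$ put
\begin{equation}
\label{well}
\kappa=\sqrt{2\mu B}\,,\qquad
R=\frac{(\pi/2+\beta)\tan\beta}{\kappa}\,,\qquad
\lambda=\frac{B}{\sin^2\beta}\,.
\end{equation}
Let $\varphi=\sin(\kappa r\cot\beta)$ for $r<R$ and
$\varphi=\cos\beta\,e^{-\kappa(r-R)}$ for $r>R$. This function is
positive, has a continuous derivative, and satisfies
$\varphi''=2\mu[B-\lambda\theta(R-r)]\varphi$.

Writing $u_\alpha=\varphi h$, we have
$|u_\alpha'|^2=\varphi^2|h'|^2+(\varphi\varphi'|h|^2)'
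-\varphi\varphi''|h|^2$. The total derivative integrates to zero,
because $(\varphi'/\varphi)|u_\alpha|^2$ vanishes at both ends. This
gives the standard variational identity
\begin{equation}
\label{identity}
\int\limits_0^\infty\left(\frac{|u_\alpha'|^2}{2\mu}
+B|u_\alpha|^2\right)dr-\lambda\int\limits_0^R|u_\alpha|^2dr
=\frac1{2\mu}\int\limits_0^\infty\varphi^2|h'|^2dr\ge0\,.
\end{equation}

The distances from $m_X$ to the two thresholds are $B_n=B$ and
$B_c=B+8.2$ MeV. Hence each $D^*\bar D$ channel contributes at least
$\lambda\int_0^R|u_\alpha|^2dr$ to $K$. If heavy channels are
present, we restrict $\beta$ by $\lambda\le140$ MeV. Each of them
then contributes at least $\lambda$ times its whole probability.
Consequently,
\begin{equation}
\label{P}
K\ge\lambda(P-Z)\,,\qquad
P\equiv1-\sum_{\alpha=n,c}\,\int\limits_R^\infty|u_\alpha|^2dr\,,
\end{equation}
and Eq.~(\ref{K}) gives
\begin{equation}
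\label{master}
\frac{(1-\eta)\lambda}{(1-\eta)\lambda+\Delta}\,P\le Z\le P\,.
\end{equation}

Nothing has been assumed so far about the range of $v$ or $V$. For
$R=1$ fm one finds $\lambda=53$ MeV. Thus, in the scenario of
Ref.~\cite{AR}, the charmonium carries more than half of all the
probability that does not belong to $D^*\bar D$ pairs separated by
more than 1 fm.

The probability $P$ can be bounded by data. For a stable state this
is the spatial reading of Weinberg's relation \cite{Bruns}; we need
it at finite width. At large $r$
\begin{equation}
u_\alpha\to A_\alpha e^{-\kappa_\alpha r},\qquad
\kappa_\alpha^2=2\mu\left[B_\alpha
+i(\Gamma_X-\Gamma^*_\alpha)/2\right],\qquad
{\rm Re}\,\kappa_\alpha\ge\kappa\,.
\end{equation}
Since the Hamiltonian is symmetric, the pole term of the Green
function is $u_\alpha(r)u_\alpha(r')/[S(E-E_X)]$. Here
$S=c^2+\int u^2$ is the norm without complex conjugation, so
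$|S|\le1$. At large $r$ and $r'$ the scattered part of the same Green
function is $-2\mu f_\alpha e^{ik_\alpha(r+r')}$, where $f_\alpha$ is
the elastic amplitude. Therefore, near the pole,
\begin{equation}
\label{residue}
f_\alpha\approx-\frac{C_\alpha^2}{k_\alpha^2+\kappa_\alpha^2}\,,\qquad
|A_\alpha|^2=|S|\,|C_\alpha|^2\le|C_\alpha|^2\,.
\end{equation}
We define
\begin{equation}
X_\alpha=\frac{|C_\alpha|^2}{2\,{\rm Re}\,\kappa_\alpha}\,,\qquad
X_W=X_n+X_c\,.
\end{equation}
At zero width $X_W$ is Weinberg's compositeness. It may exceed unity.

Our one assumption about long distances is that the wave function
does not overshoot its asymptotic form,
\begin{equation}
\label{tail}
|u_\alpha(r)|\le|A_\alpha e^{-\kappa_\alpha r}|\qquad
\mbox{for}\ r\ge R\,.
\end{equation}
It holds with equality if the interactions vanish beyond $R$.

At zero width it also holds for interactions of any range whose net
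effect beyond $R$ is attractive. By this we mean that $u_\alpha>0$
and $j_\alpha\equiv-(Vu+vc)_\alpha\ge0$ there. In this case
$(u_\alpha'+\kappa_\alpha u_\alpha)e^{-\kappa_\alpha r}$ has the
derivative $-2\mu j_\alpha e^{-\kappa_\alpha r}\le0$ and vanishes at
infinity, so it is nonnegative. Hence $u_\alpha e^{\kappa_\alpha r}$
increases towards $A_\alpha$. This is the reasoning behind
Smorodinsky's theorem on the sign of the effective range, see
Ref.~\cite{EMPPR}.

Equations (\ref{residue}) and (\ref{tail}) give
\begin{equation}
\label{Pbound}
P\ge1-\sum_\alpha X_\alpha e^{-2R\,{\rm Re}\,\kappa_\alpha}
\ge1-X_We^{-2\kappa R}\,.
\end{equation}
Inserting this into Eq.~(\ref{master}), we arrive at the main result.
{\it For every allowed $\beta$ for which Eq.~(\ref{tail}) holds,}
\begin{equation}
\label{main}
Z\ge\frac{1-X_W\exp\left[-(\pi+2\beta)\tan\beta\right]}
{1+\dfrac{\Delta\sin^2\beta}{(1-\eta)B}}\,.
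\end{equation}

A convenient choice is $\sin^2\beta=(1-\eta)B/\Delta$, that is,
$\lambda=\Delta/(1-\eta)$. For $\Delta=50$ MeV it corresponds to
$R\approx\sqrt{1-\eta}$ fm. Since
$(\pi+2\beta)\tan\beta\ge\pi\sin\beta$,
\begin{equation}
\label{simple}
Z\ge\frac12\left[1-X_W\exp\left(-\pi
\sqrt{\frac{(1-\eta)B}{\Delta}}\,\right)\right].
\end{equation}
To leading order in small $\sqrt{B/\Delta}$ and $1-X_W$, the
optimization of Eq.~(\ref{main}) over $\beta$ gives
\begin{equation}
\label{weak}
Z\left[Z-(1-X_W)\right]\ge\frac{\pi^2}{4}\,(1-\eta)\,\frac B\Delta\,.
\end{equation}
Weinberg's relation would make the left side zero. The mass shift
thus sets a minimum size for the correction to that relation.

The bound (\ref{main}) cannot be improved in terms of $\Delta$, $B$,
$X_W$ and $\eta$ alone. To see this, switch off the widths, keep only
the neutral channel, and take
\begin{equation}
u_n\propto\varphi\,,\qquad V=-\eta\lambda\,\theta(R-r)\,,\qquad
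v\,c=-(1-\eta)\lambda\,\theta(R-r)\,u_n\,.
\end{equation}
Then Eq.~(\ref{S2}) is satisfied, and by Eq.~(\ref{identity}) the
strength of $V$ is exactly $\eta$. Equation (\ref{S1}) fixes $c$
through $c^2\Delta=(1-\eta)\lambda\int_0^Ru_n^2dr$. Every inequality
leading to Eq.~(\ref{main}) becomes an equality.

With $y=\kappa R$ one has
$2\kappa\int_0^R\varphi^2dr=y+\sin^2\beta$ and
$2\kappa\int_R^\infty\varphi^2dr=\cos^2\beta$. In this model,
therefore,
\begin{equation}
X_W=\frac{e^{2y}\cos^2\beta}
{1+y+(1-\eta)(B/\Delta)(1+y/\sin^2\beta)}\,.
\end{equation}
This continuous function tends to $0$ as $\beta\to0$ and to $\infty$
as $\beta\to\pi/2$. So the bound is attained for every $X_W>0$.
Additional input, such as isospin symmetry of the vertex, may still
raise it.

The bound is also close to the results of realistic models. That of
Ref.~\cite{TT}, with a monopole form factor and $\Lambda=0.5$ GeV,
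has $\Delta=78$ MeV, $B=0.16$ MeV and $V=0$. Its published wave
function gives $X_n=0.94$ and $X_c=0.15$, so Weinberg's relation
returns $Z=-0.09$. Equation (\ref{master}) and the first inequality
in Eq.~(\ref{Pbound}) give $Z\ge0.069$ at $R=1$ fm. The actual value
in that model is $0.086$.

Two more bounds follow if the interactions vanish beyond $R$. First,
the region $r>R$ then contributes exactly $Sp$ to $S$, where
$p=\sum_\alpha C_\alpha^2e^{-2\kappa_\alpha R}/2\kappa_\alpha$. The
rest of $S$ has modulus at most $P$, so $P\ge|S||1-p|$. Also
$1-P=|S|\sum_\alpha X_\alpha e^{-2R\,{\rm Re}\,\kappa_\alpha}$.
Hence
\begin{equation}
\label{Pfinite}
\frac{P}{1-P}\ge\frac{|1-p|}
{\sum_\alpha X_\alpha e^{-2R\,{\rm Re}\,\kappa_\alpha}}\,.
\end{equation}
This is much stronger than Eq.~(\ref{Pbound}) when $B\ll\Gamma_X$. A
similar combination of moduli was proposed in Ref.~\cite{KH} as a
definition of compositeness; here it bounds an actual probability.

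Second, one can do without the residues. The Schwarz inequality gives
$|u_\alpha(R)|^2\le R\int_0^R|u_\alpha'|^2dr$. Since
${\rm Re}\,\kappa_c>{\rm Re}\,\kappa_n$, it follows that
$1-P=\sum_\alpha|u_\alpha(R)|^2/(2\,{\rm Re}\,\kappa_\alpha)
\le\mu RK/{\rm Re}\,\kappa_n$. Adding $P-Z\le K/\lambda$ and using
Eq.~(\ref{K}), we get
\begin{equation}
\label{poleonly}
Z\ge\left[1+\frac{\Delta}{1-\eta}\left(
\frac{\mu R}{{\rm Re}\,\kappa_n}+\frac1\lambda\right)\right]^{-1}.
\end{equation}

We now turn to numbers. The inequalities are exact within
Eqs.~(\ref{S1}) and (\ref{S2}), but their application involves
approximations. We use central values, reconstruct the residues by
the effective range expansion, and neglect the effect of nearly
on-shell pion exchange on the tail of the wave function.

Equation (\ref{pole}) and $\Gamma^*_n=56$ keV \cite{BES} give
$\kappa=17.6$ MeV, $\kappa_n=(18.3+5.1i)$ MeV and
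$\kappa_c\approx127$ MeV. For $1/f_n=1/a+r_0k^2/2-ik$ the position
and the residue of the pole satisfy
\begin{equation}
r_0=\frac{2(\kappa_n+1/a)}{\kappa_n^2}\,,\qquad
C_n^2=\frac{2\kappa_n}{1-\kappa_nr_0}\,.
\end{equation}
The scattering length $a=(-9.6+2.8i)$ fm \cite{Ji} gives
$r_0\approx-0.8$ fm. Isospin violation in the decays gives
$(C_n-C_c)/(C_n+C_c)\approx0.26$ \cite{Ji,Dong}, or
$C_c/C_n\approx0.59$. So
\begin{equation}
X_n=0.966\,,\qquad X_c=0.048\,,\qquad X_W=1.01\,.
\end{equation}
The resulting limits are collected in Table \ref{tab}.

\begin{table}[h]
\caption{Lower limits on $P$ from the first inequality in
Eq.~(\ref{Pbound}), and on $Z$ from Eq.~(\ref{master}) for three
values of $\Delta/(1-\eta)$. The last column is
Eq.~(\ref{poleonly}), which does not use the residues.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$R$ (fm) & $\lambda$ (MeV) & $P\ge$ &
\multicolumn{3}{c}{$Z\ge$} & $Z\ge$ (pole only)\\
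 & & & 50 MeV & 80 MeV & 100 MeV & 50 MeV\\
\hline
1.0 & 53.4 & 0.184 & 0.095 & 0.074 & 0.064 & 0.065\\
1.5 & 24.6 & 0.262 & 0.086 & 0.062 & 0.052 & 0.043\\
2.0 & 14.3 & 0.330 & 0.073 & 0.050 & 0.041 & 0.032\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits that use the residues depend only weakly on the distance
beyond which Eq.~(\ref{tail}) is trusted. The error of $B$ changes
them by about 20\%. Taking $C_c=C_n$ lowers $0.095$ to $0.082$.

The fit of Ref.~\cite{Ji} contains no bare state, so we also consider
the Flatt\'e fit of BESIII \cite{BES}, whose errors are much larger.
Its central values correspond to $B\approx0$, $\Gamma_X=0.38$ MeV,
$r_0=-4.1$ fm and $C_c=C_n$. As $B\to0$, Eq.~(\ref{well}) gives
$\lambda\to\pi^2/(8\mu R^2)$. At $R=1$ fm, Eqs.~(\ref{Pfinite}) and
(\ref{master}) then give $P\gtrsim0.28$ and $Z\gtrsim0.14$ for
$\Delta=50$ MeV and $\eta=0$.

By Eq.~(\ref{sumrule}), the charmonium contributes $Z\Gamma_{gg}$ to
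the pole width, where $\Gamma_{gg}$ is its own width into light
hadrons. Following Ref.~\cite{AR}, we call these decays two-gluon
and take the $\chi_{c1}(1P)$ value $\Gamma_{gg}=0.56$ MeV. We neglect
annihilation from the other components. For $\Delta=50$ MeV,
$\eta=0$ and $R=1$ fm,
\begin{equation}
\label{result}
Z\ge0.09\,,\qquad\Gamma(X\to gg)\ge50\ \mbox{keV}\,,\qquad
\frac{\Gamma(X\to gg)}{\Gamma_X}\ge0.2\,.
\end{equation}
Thus the qualitative prediction of Ref.~\cite{AR} holds for every
vertex compatible with Eq.~(\ref{tail}).

The particular coupling of Ref.~\cite{AR}, however, is now
disfavored. The derivative of the self energy given there yields, at
zero width,
\begin{equation}
Z^{-1}\approx1+\frac{g_A^2}{8\pi}\,\frac1{4m_X}
\left(\frac1\kappa+\frac1{\kappa_c}\right)\approx1.8\,.
\end{equation}
Then $\Gamma(X\to gg)\approx0.3$ MeV, which exceeds the central value
of the whole $\Gamma_X$.

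The data leave little room above Eq.~(\ref{result}). In
Ref.~\cite{Ji} the decays without open charm make up 37\%, including
16\% for all modes other than $\pi^+\pi^-J/\psi$ and
$\pi^+\pi^-\pi^0J/\psi$. Sharing $\Gamma_X-\Gamma^*_n\approx0.2$ MeV
in this proportion gives $\Gamma(X\to gg)\lesssim85$ keV, or
$Z\lesssim0.15$. This upper value is only an estimate, because those
fractions are integrated over the line shape. The $\pi^0\chi_{c0}$
mode, for which there is now evidence at the level of
$(9.9\pm4.8)\%$ \cite{Belle}, must fit into the same 16\%. So the
scenario with $\eta=0$ is under pressure, though not excluded.

A search for light-hadron decays is informative whatever its outcome.
If it establishes $Z\le Z_{\max}<P$, Eq.~(\ref{master}) gives
\begin{equation}
\label{etabound}
\eta\ge1-\frac{Z_{\max}\,\Delta}{\lambda\,(P-Z_{\max})}\,.
\end{equation}
With $\Delta=50$ MeV and $R=1$ fm, the limit $\Gamma(X\to gg)<20$ keV
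would imply $\eta>0.77$. The direct $D^*\bar D$ force would then have
more than three quarters of the strength needed to bind by itself.
Likewise, the compositeness $0.97$ of Ref.~\cite{Ji} can be read as
$1-Z$ only if $\eta>0.8$.

Three measurements would settle the question: the sum of the
light-hadron modes with a sensitivity of 20 keV, comparable to the
$\pi^+\pi^-J/\psi$ width; a better value of the $\pi^0\chi_{c0}$
fraction; and a line-shape fit in which the effective range may take
either sign.

Finally, Ref.~\cite{AR} argued that mixing between an extended
molecule and a compact charmonium is suppressed by the ratio of their
volumes, $10^{-3}$ to $10^{-2}$, which scales as $B^{3/2}$. It is
known that $Z$ scales as $B^{1/2}$ instead \cite{BK,Hyodo}, with a
coefficient that depends on short-distance dynamics. Equation
(\ref{weak}) gives the least possible value of that coefficient. Even
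at $X_W=1$ the charmonium probability is at least
$(\pi/2)\sqrt{(1-\eta)B/\Delta}$, to leading order in the weak
binding.

\begin{thebibliography}{99}
\bibitem{note1P} Let a second bare state, of mass $m_1<m_X$ and
probability $Z_1$, couple to the mesons. It obeys an equation of the
form (\ref{S1}), and the same steps add $(m_X-m_1)Z_1$ to the right
side of the first relation in Eq.~(\ref{sumrule}). For
$\chi_{c1}(1P)$ one has $m_X-m_1\approx360$ MeV $>\lambda$, so
Eq.~(\ref{master}) remains valid.
\bibitem{notecommon} If the charmonium and the mesons decay into a
common channel, $v$ acquires an absorptive part $-iw/2$. This adds
${\rm Im}(c\langle u|w\rangle)$ to the right side of the first
relation in Eq.~(\ref{sumrule}). Positivity of the decay matrix
bounds its modulus by
$(Z\Gamma_\chi\langle u|\hat\Gamma|u\rangle)^{1/2}$. Barring large
cancellations in $\Gamma_X$, this is about 0.1 MeV, against
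$Z\Delta\approx5$ MeV. We omit it.
\end{thebibliography}

\end{document}
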